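\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\C{\mathbb C}
\def\ep{\varepsilon}
\def\h{\mathcal H}
\def\sing{\mathcal S}
\def\End{\mathrm{End}}
\def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[Parent Hamiltonians of least order]{Parent Hamiltonians of least order for the Moore--Read and Read--Rezayi states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how many particles an interaction must involve if its unique ground state is to be a Read--Rezayi state. The usual Hamiltonian for the $\mathbb Z_k$ state involves $k+1$ particles. We show that three suffice for every $k$, for bosons and for fermions. We also show that on the sphere two do not suffice when $k\geq2$, once there are at least $3k$ bosons or $6k$ fermions. In particular the Moore--Read Pfaffian state of $N\geq12$ electrons on the sphere has no two-body parent Hamiltonian in the lowest Landau level.
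\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The Laughlin state is the unique ground state of a two-body interaction in the lowest Landau level~\cite{Hal}. Its best known non-abelian relatives are the Read--Rezayi states~\cite{RR}. They depend on an integer $k$, and the case $k=2$ is the Pfaffian state of Moore and Read~\cite{MR}. They too are unique ground states, but their standard parent Hamiltonians involve $k+1$ particles at a time~\cite{GWW,RR}.

Since electrons interact in pairs, one would like to know whether these states have two-body parent Hamiltonians and, if not, what the least possible number of bodies is. The purpose of this paper is to answer both questions on the sphere, apart from a few small systems for each $k$.

\medskip

Let $\Psi$ be the bosonic or fermionic Read--Rezayi state of $N=kn$ particles, with $k\geq2$. We prove the following.
\begin{enumerate}
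\item There is an explicit positive semidefinite three-body operator whose kernel is spanned by $\Psi$ (Theorem~\ref{thm:three}). This holds for every $k$ and for every inner product on the one-particle space.
\item Suppose that $n\geq3$ for bosons, or $n\geq6$ for fermions. The only rotation invariant two-body operators on the sphere which have $\Psi$ as an eigenvector are the combinations of the identity and the squared total angular momentum (Theorem~\ref{thm:invariant}).
\item In the same range, $\Psi$ is not the unique ground state of any two-body Hamiltonian on the sphere, rotation invariant or not (Theorem~\ref{thm:two}).
\end{enumerate}
Thus the least number of bodies is three, whatever the value of $k\geq 2$. We place no restriction on the range of an interaction. The operator in (1) has long range, and we make no claim about its spectral gap as $N$ grows.

For (1) we commute a lowering current through the raising currents which create $\Psi$. This produces operators $K_m$ which add one particle and kill $\Psi$, and the Hamiltonian is $\sum K_m^\dagger K_m$. For (2) we test the eigenvalue equation on configurations with $k+1$ particles at each pole. To contribute, a two-body operator has to move one particle away from each pole, and a factorization of $\Psi$ lets us isolate the longest such move.

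\medskip

That the Pfaffian state has no two-body parent Hamiltonian is asserted in the physics literature, for example in~\cite{PPD}, but we know of no proof. A system of fixed small size can be tested by linear algebra~\cite{GST}. Good approximate two-body Hamiltonians were found by Peterson, Park and Das Sarma~\cite{PPD}, Ku\'smierz and W\'ojs~\cite{KW}, Pakrouski~\cite{Pak}, and recently Yang, Wan and Hu~\cite{YWH}.

Forming a Hamiltonian $\sum K^\dagger K$ from operators which kill the state is a known device. It gives the three-spin Hamiltonians of Greiter~\cite{Gre} and of Nielsen, Cirac and Sierra~\cite{NCS} for chains of spin $k/2$, and the latter authors obtain their operators from current algebra. In those models the exclusion of $k+1$ particles from a site is built into the Hilbert space, whereas here it has to follow from the equations. Related constructions are given in~\cite{GCSN} on lattices and in~\cite{BFI,TW} in the continuum.

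\medskip

The paper is arranged as follows. In Section~\ref{sec:RR}, we fix notation and define the states. In Section~\ref{sec:classical}, we recall the wheel condition and the product rule. In Section~\ref{sec:K}, we construct the operators $K_m$, and in Section~\ref{sec:three} we show that they determine $\Psi$. In Section~\ref{sec:relations}, we rule out one-particle and two-particle relations. In Section~\ref{sec:converse}, we prove that two bodies are not enough. Section~\ref{sec:examples} contains examples.

\section{Read--Rezayi states}
\label{sec:RR}

Fix $k\geq2$. Let $\ep=0$ for bosons and $\ep=1$ for fermions. For $n\geq1$ put
\[
N=kn,\qquad r=2+\ep k,\qquad L=L_n=rn-2-\ep.
\]
The one-particle space $U$ consists of the polynomials in $\C[x]$ of degree at most $L$. Let $\h_p\subset U^{\otimes p}$ be the space of symmetric ($\ep=0$) or antisymmetric ($\ep=1$) polynomials in $p$ variables, of degree at most $L$ in each.

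Write $x_{ij}=x_i-x_j$. For a set $S$ of indices let $\Delta(S)=\prod_{i<j\in S}x_{ij}$, and let $\Delta=\Delta(\{1,\ldots,N\})$. In the form given in~\cite{CGT}, the {\it Read--Rezayi state} is
\begin{equation}
\label{eq:RR}
\Psi=\Psi_n=\Delta^\ep P_n\in\h_N,\qquad
P_n=\sum_{(S_1,\ldots,S_k)}\ \prod_{c=1}^k\Delta(S_c)^2,
\end{equation}
where the sum is over the ordered partitions of $\{1,\ldots,N\}$ into $k$ sets of size $n$. It is a non-zero homogeneous polynomial, whose degree we call $d_n$. We set $\Psi_0=1$.

The group $\SL_2$ acts irreducibly on $U$, viewed as the space of binary forms of degree $L$. Its Lie algebra is spanned by
\[
Dx^a=ax^{a-1},\qquad Xx^a=(L-a)x^{a+1},\qquad Zx^a=(2a-L)x^a.
\]
The invariant vectors of $\h_N$ are called {\it singlets}, and they form a subspace $\sing$. Each term of $\Psi$ is a product of differences in which every variable occurs $L$ times. Hence $\Psi\in\sing$, and
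\begin{equation}
\label{eq:reflect}
(x_1\cdots x_N)^L\,\Psi(x_1^{-1},\ldots,x_N^{-1})=\pm\Psi.
\end{equation}

For $V\in\End(\h_p)$ with $p\leq N$, let $\widehat V\in\End(\h_N)$ be the sum of the actions of $V$ on all the $p$-element sets of variables. We call $\widehat V$ a {\it $p$-body operator}. Equivalently, a $p$-body operator is a combination of normally ordered products of $j$ creation and $j$ annihilation operators with $j\leq p$. So one-body potentials and constants are included among the two-body operators.

An inner product on $U$ induces one on each $\h_p$. By {\it the sphere} we mean the $\SU(2)$-invariant inner product. A {\it parent Hamiltonian} for $\Psi$ is a self-adjoint operator on $\h_N$ whose lowest eigenspace is $\C\Psi$.

We will often work with coefficients. Let $A=\bigoplus_pA_p$ be the symmetric ($\ep=0$) or exterior ($\ep=1$) algebra on generators $e_0,\ldots,e_L$. We identify $A_p$ with the dual of $\h_p$ by
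\[
\ip{e_{a_1}\cdots e_{a_p},\Phi}=\text{the coefficient of $x_1^{a_1}\cdots x_p^{a_p}$ in $\Phi$}.
\]
A generator whose index is out of range is read as $0$. The {\it weight} of the monomial above is $a_1+\cdots+a_p$. We say that $\alpha\in A$ {\it annihilates} $\Phi$ if $\ip{\alpha\beta,\Phi}=0$ for all $\beta$. The automorphism $e_a\mapsto e_{L-a}$ of $A$ is written $\alpha\mapsto\overline\alpha$, and $\alpha[h]$ is the result of replacing each $e_a$ in $\alpha$ by $e_{a-h}$.

A star denotes a transpose. For $O\in\End(U)$, the map $\widehat O^*$ is the derivation of $A$ extending $O^*$. For $V\in\End(\h_2)$, the map $\widehat V^*$ applies $V^*$ to each pair of factors of a monomial in turn, with the usual signs. We have
\[
D^*e_a=(a+1)e_{a+1},\qquad X^*e_a=(L-a+1)e_{a-1}.
\]

\section{The wheel condition and the product rule}
\label{sec:classical}

The two lemmas of this section are known; see~\cite{RR,FJMM} for the first and~\cite{BR,TERB} for the second. We give the short proofs. Let
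\[
w=e_0^{k+1}\quad(\ep=0),\qquad w=e_0e_1\cdots e_k\quad(\ep=1).
\]
Suppose that $n\geq2$ and $\Phi=\Delta^\ep F\in\h_N$. Taking the part of lowest degree in the first $k+1$ variables shows that
\begin{equation}
\label{eq:wheel}
\text{$w$ annihilates $\Phi$}\quad\Longleftrightarrow\quad F(0,\ldots,0,x_{k+2},\ldots,x_N)=0.
\end{equation}

\begin{lemma}
\label{lem:wheel}
Let $n\geq2$. Up to a scalar, $P_n$ is the only symmetric polynomial in $N$ variables, of degree at most $2n-2$ in each, which vanishes whenever $k+1$ variables are equal. Both $w$ and $\overline w$ annihilate $\Psi$.
\end{lemma}
\begin{proof}
Among any $k+1$ indices, two lie in the same set $S_c$. So $P_n$ has the vanishing property, and the last assertion follows from (\ref{eq:wheel}) and (\ref{eq:reflect}).

Let $F\neq0$ be any polynomial as in the statement. Choose a monomial $x^\lambda$ of $F$, with $\lambda_1\leq\cdots\leq\lambda_N$, for which $\sum\lambda_i^2$ is largest. Suppose that $\lambda_{i+k}-\lambda_i\leq1$. Any other multiset of $k+1$ integers with the same sum as $\lambda_i,\ldots,\lambda_{i+k}$ has a larger sum of squares. So the image of $x^\lambda$ cannot cancel when we set $x_i=\cdots=x_{i+k}$, a contradiction. Thus $\lambda_{i+k}\geq\lambda_i+2$ for all $i$, which forces $\lambda_i=2\lfloor(i-1)/k\rfloor$. Every non-zero $F$ contains this one monomial, so the space of such $F$ is a line.
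\end{proof}

\begin{lemma}[Product rule]
\label{lem:product}
Let $n=n_1+n_2+n_3$ with $n_i\geq0$. Let $\alpha\in A_{kn_1}$ and $\gamma\in A_{kn_3}$ be combinations of monomials of weight at most $d_{n_1}$ and at most $d_{n_3}$ respectively. Then for all $\beta\in A_{kn_2}$,
\[
\ip{\alpha\beta\overline\gamma,\Psi_n}=\pm\ip{\alpha,\Psi_{n_1}}\,\ip{\beta[rn_1],\Psi_{n_2}}\,\ip{\gamma,\Psi_{n_3}},
\]
with a sign that does not depend on $\alpha$, $\beta$ or $\gamma$. In particular, monomials of $\alpha$ of weight less than $d_{n_1}$, and monomials of $\gamma$ of weight less than $d_{n_3}$, contribute nothing.
\end{lemma}
\begin{proof}
Let $x'$ be the first $kn_1$ variables and $x''$ the others. If $S_c$ contains $N_c$ of the first $kn_1$ indices, then $\prod\Delta(S_c)^2$ has lowest degree $\sum N_c(N_c-1)$ in $x'$. This is least exactly when every $N_c$ equals $n_1$. It follows that the part of $\Psi_n$ of lowest degree in $x'$ is
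\[
\pm\Psi_{n_1}(x')\,\Psi_{n-n_1}(x'')\prod_{j>kn_1}x_j^{rn_1}.
\]
This proves the case $n_3=0$. For the general case, apply this once, and then apply it again at the other end of $\Psi_{n-n_1}$ by means of (\ref{eq:reflect}).
\end{proof}

\section{Operators which add a particle}
\label{sec:K}

Fix $m$ with $0\leq m\leq L$. Let $\sigma_m(u,v)$ be $1$ if $u,v>m$, be $-1$ if $u,v\leq m$, and be $0$ otherwise. Define $B_m:U\to\h_2$ by
\[
B_m(x^a)=\sum_{u+v=a+m}\sigma_m(u,v)\,(u-v)^\ep\,x^uy^v,
\]
where $0^0=1$. In a non-zero term both $u$ and $v$ lie between $a$ and $m$, so this does belong to $\h_2$.

We use the variables $x_0,\ldots,x_N$ for $\h_{N+1}$. The list of these with $x_i$ omitted is $\hat x_i$, and with $x_i,x_j$ omitted is $\hat x_{ij}$.

\begin{definition}
The operator $K_m:\h_N\to\h_{N+1}$ is given by
\begin{multline}
\label{eq:K}
K_m\Phi=k\binom{m+1+\ep}{1+\ep}\sum_i(-1)^{\ep i}x_i^m\,\Phi(\hat x_i)\\
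+r\sum_{i<j}(-1)^{\ep(i+j-1)}(B_m\Phi)(x_i,x_j,\hat x_{ij}),
\end{multline}
where $B_m$ acts on the first variable of $\Phi$.
\end{definition}

The first sum is a creation operator. The second is a combination of products of two creation operators and one annihilation operator.

\begin{lemma}
\label{lem:T}
We have $K_m\Phi=\sum_i(-1)^{\ep i}\,T_i\Phi(\hat x_i)$, where
\begin{align*}
T_i&=k(m+1)x_i^m-2\sum_{j\neq i}\frac{x_i^{m+1}}{x_{ij}}&&(\ep=0),\\
T_i&=k\binom{m+2}{2}x_i^m+(k+2)\sum_{j\neq i}\left(\frac{x_i^{m+1}}{x_{ij}}(x_j\partial_j-m-2)+\frac{2x_i^{m+2}}{x_{ij}^2}\right)&&(\ep=1).
\end{align*}
\end{lemma}
\begin{proof}
Collect the terms $(i,j)$ and $(j,i)$. We must show that $B_m(x^a)=b(x,y)+(-1)^\ep b(y,x)$, where
\[
b(x,y)=-\frac{x^{m+1}y^a}{x-y}\quad\text{or}\quad
b(x,y)=\frac{(a-m-2)x^{m+1}y^a}{x-y}+\frac{2x^{m+2}y^a}{(x-y)^2}
\]
according as $\ep=0$ or $\ep=1$. Expand in powers of $y/x$. In both cases one finds, with sums over $u+v=a+m$,
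\[
b(x,y)=-\sum_{u\leq m}(u-v)^\ep x^uy^v,\qquad
(-1)^\ep b(y,x)=\sum_{v>m}(u-v)^\ep x^uy^v.
\]
These add up to $B_m(x^a)$.
\end{proof}

\begin{theorem}
\label{thm:ward}
We have $K_m\Psi=0$ for $0\leq m\leq L$.
\end{theorem}
\begin{proof}
Consider the rational function
\[
R(z)=\sum_{(S_1,\ldots,S_k)}\frac{\prod_c\Delta(S_c)^2}{\prod_{j\in S_*}(z-x_j)^2}.
\]
The sum is over the ordered partitions of $\{0,\ldots,N\}$ in which one set, called $S_*$, has size $n+1$ and the others have size $n$. This function is symmetric in the $x_i$ and is $O(z^{-2n-2})$ at infinity. Put
\[
P=P_n(x_1,\ldots,x_N),\qquad J_i=\sum_{j\neq i}\frac1{x_{ij}},\qquad t=z-x_0.
\]
A partition with $0\in S_*$ is obtained from a partition in (\ref{eq:RR}) by adding $0$ to one of the $k$ sets, say $S_c$. The corresponding term of $P$ is thereby multiplied by $t^{-2}\prod_{j\in S_c}(1+t/x_{0j})^{-2}$. The other terms of $R$ are regular at $t=0$. Summing over $c$, we get
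\begin{equation}
\label{eq:laurent}
R=\frac{kP}{t^2}-\frac{2J_0P}{t}+R_0+O(t)
\end{equation}
for some $R_0$ independent of $z$. By symmetry,
\begin{equation}
\label{eq:partial}
R=\sum_{i=0}^N\left(\frac{k}{(z-x_i)^2}-\frac{2J_i}{z-x_i}\right)P_n(\hat x_i).
\end{equation}

Let $\ep=0$. The residue of $z^{m+1}R$ at $x_i$ is $T_i\Psi(\hat x_i)$. There is no residue at infinity, since $m\leq2n-2$. So Lemma~\ref{lem:T} gives $K_m\Psi=0$.

For $\ep=1$ we need $R_0$. Put
\[
\nabla=\sum_{j\geq1}\frac{1}{x_{0j}}\partial_j,\qquad
I=\sum_{j\geq1}\frac1{x_{0j}^2},\qquad
Q=\sum_{1\leq j<l}\frac1{x_{0j}x_{0l}},
\]
so that $J_0^2=2Q+I$. For $j\geq1$ let $J_j'=J_j+1/x_{0j}=\partial_j\log\Delta$, which does not involve $x_0$. Grouping terms in pairs gives $\sum_jJ_j'/x_{0j}=Q$, and hence $\nabla\Delta=Q\Delta$. By (\ref{eq:partial}),
\[
R_0=\sum_{j\geq1}\left(\frac{k+2}{x_{0j}^2}-\frac{2J_j'}{x_{0j}}\right)P_n(\hat x_j).
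\]
On the other hand, the definition of $R$ shows that $R_0\to0$ as $x_0\to\infty$. Indeed, a term with $0\in S_*$ contributes $O(x_0^{-2})$ to $R_0$, and any other term contributes $O(x_0^{2n-2}/x_0^{2n+2})$. So $R_0$, as a function of $x_0$, is the sum of its polar parts. Since $P_n(\hat x_j)=P+x_{0j}\partial_jP+O(x_{0j}^2)$, this gives
\begin{equation}
\label{eq:R0}
R_0=(k+2)(\nabla+I)P-2QP.
\end{equation}

Now let
\[
G(z)=\frac{R(z)\,\Delta(\{0,\ldots,N\})}{\prod_{j=0}^N(z-x_j)}
=\frac{\Delta R}{t}\left(1-J_0t+(Q+I)t^2+O(t^3)\right).
\]
By (\ref{eq:laurent}), the coefficients of $t^{-3}$ and $t^{-2}$ in $G$ are $k\Psi$ and $-(k+2)J_0\Psi$. By (\ref{eq:R0}) we have $\Delta R_0=(k+2)(\nabla-Q+I)\Psi-2Q\Psi$. So the coefficient of $t^{-1}$ is
\[
\Delta R_0+2J_0^2\Psi+k(Q+I)\Psi=(k+2)(\nabla+2I)\Psi.
\]
Since $\sum_j\partial_j\Psi=0$, we have $x_0\nabla\Psi=\sum_jx_{0j}^{-1}x_j\partial_j\Psi$. Therefore the residue of $z^{m+2}G$ at $x_0$ is $T_0\Psi(\hat x_0)$. As $G$ is antisymmetric in the $x_i$, the residue at $x_i$ is $(-1)^iT_i\Psi(\hat x_i)$. Finally $G=O(z^{-L-6})$, so there is no residue at infinity. Lemma~\ref{lem:T} again gives $K_m\Psi=0$.
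\end{proof}

\begin{remark}
The polynomial $P_n$ is a correlation function of $N$ raising currents of $\widehat{\mathfrak{sl}}_2$ at level $k$, and $R$ is a correlation function of $N+1$ raising currents and one lowering current. Equations (\ref{eq:partial}) and (\ref{eq:R0}) are forms of the Ward and Sugawara identities~\cite{KZ}. The passage from $R$ to $G$ corresponds to the construction of $N=2$ supercurrents in~\cite{DPYZ}. We have proved the identities directly, so none of this theory is needed.
\end{remark}

\section{A three-body parent Hamiltonian}
\label{sec:three}

\begin{prop}
\label{prop:kernel}
The common kernel of $K_0,\ldots,K_L$ on $\h_N$ is $\C\Psi$.
\end{prop}
\begin{proof}
Let $\Phi\neq0$ lie in the common kernel. Among the monomials $e_\lambda=e_{\lambda_1}\cdots e_{\lambda_N}$ with $\ip{e_\lambda,\Phi}\neq0$, choose one for which $\sum\lambda_i^2$ is largest. We will show that the multiset $\lambda$ does not depend on $\Phi$. Then the kernel has dimension at most one, and Theorem~\ref{thm:ward} finishes the proof.

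Compute $\ip{e_me_\lambda,K_m\Phi}$ from (\ref{eq:K}). The first sum deletes a factor $e_m$ from $e_me_\lambda$. The second replaces two factors $e_u,e_v$ by $\sigma_m(u,v)(u-v)^\ep e_{u+v-m}$. The indices of the resulting monomial have sum of squares
\[
\sum\lambda_i^2+2(u-m)(v-m).
\]
By the choice of $\lambda$, only the pairs in which one index is $m$ and the other is at most $m$ contribute. Each of these gives back $e_\lambda$.

Let $\ep=0$, and let $F(m)$ be the number of $i$ with $\lambda_i\leq m$. If $m$ occurs $\nu$ times in $\lambda$, we obtain
\[
0=(\nu+1)\bigl(k(m+1)-2F(m-1)-\nu\bigr)\ip{e_\lambda,\Phi}.
\]
Hence $F(m-1)+F(m)=k(m+1)$ for $0\leq m\leq L$. Since $F(-1)=0$, this determines $\lambda$.

Let $\ep=1$, and call $m\in[0,L]$ a {\it hole} if $m\notin\lambda$. We obtain $\kappa_m=0$ at every hole, where
\[
\kappa_m=k\binom{m+2}{2}-(k+2)\sum_{\lambda_i<m}(m-\lambda_i).
\]
The second difference $\kappa_{m+1}-2\kappa_m+\kappa_{m-1}$ is $-2$ if $m\in\lambda$, and is $k$ otherwise. Suppose that $\kappa_{a-1}=0$ and $\kappa_a=k$, as is the case for $a=0$. Then $\kappa_{a+j}=(j+1)(k-j)$ up to and including the first hole $a+j\geq a$. So that hole, if it exists, is $a+k$, and then $\kappa_{a+k+1}=0$. If $a+k+1\in\lambda$, then $\kappa$ would be negative at the next hole, so there is no further hole. If $a+k+1$ is a hole, then $\kappa_{a+r}=k$, and we repeat the argument with $a+r$ in place of $a$. Thus the holes form an initial segment of the sequence
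\[
k,\ k+1,\ k+r,\ k+r+1,\ k+2r,\ \ldots.
\]
Their number is $L+1-N$, so $\lambda$ is determined.
\end{proof}

\begin{theorem}[Three bodies suffice]
\label{thm:three}
Let $N\geq3$, and give $U$ any inner product. Then
\[
H=\sum_{m=0}^LK_m^\dagger K_m
\]
is a three-body parent Hamiltonian for $\Psi$. On the sphere, its average over $\SU(2)$ is a rotation invariant three-body parent Hamiltonian.
\end{theorem}
\begin{proof}
Each term of $K_m^\dagger K_m$ contains at most three creation operators and equally many annihilation operators. Normal ordering does not increase these numbers, so $H$ is a three-body operator. It is positive semidefinite, and its kernel is $\C\Psi$ by Proposition~\ref{prop:kernel}. On the sphere every rotation of $H$ has the same properties, because $\Psi$ is a singlet. Hence so does the average.
\end{proof}

\section{One-particle and two-particle relations}
\label{sec:relations}

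We first record the coefficients of $\Psi_2$. If $\ep=0$, then $L_2=2$, and (\ref{eq:RR}) gives
\begin{equation}
\label{eq:cj}
c_j:=\ip{e_0^{k-j}e_1^{2j}e_2^{k-j},\Psi_2}=(-2)^j\,k!\,(k-j)!\,(2j-1)!!.
\end{equation}
If $\ep=1$, then $L_2=2k+1$ and $\h_{2k}\cong\bigwedge^2U^*$. The singlet $\Psi_2$ corresponds to the invariant symplectic form on $U$, which pairs $x^i$ with $x^{2k+1-i}$ for each $i$. Put $f_i=e_ie_{2k+1-i}$ for $0\leq i\leq k$. The monomials which pair non-trivially with $\Psi_2$ are therefore exactly
\begin{equation}
\label{eq:support}
\prod_{j\neq i}f_j,\qquad 0\leq i\leq k.
\end{equation}

\begin{lemma}
\label{lem:pairs}
For $n\geq1$, no non-zero element of $A_2$ annihilates $\Psi_n$.
\end{lemma}
\begin{proof}
For $n=1$ this is clear, since $\Psi_1$ is a multiple of $\Delta^\ep$, $L_1=\ep(k-1)$ and $k\geq2$.

Let $n=2$ and $\ep=0$. We may consider one weight at a time. Each of $e_0^2$, $e_0e_1$, $e_1e_2$, $e_2^2$ divides a monomial in (\ref{eq:cj}). In weight two, pair $e_0e_2$ and $e_1^2$ with $e_0^{k-1}e_2^{k-1}$ and $e_0^{k-2}e_1^2e_2^{k-2}$. The determinant $c_0c_2-c_1^2$ is not zero, because $c_0c_2/c_1^2=3k/(k-1)$.

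Let $n=2$ and $\ep=1$, and let $\zeta\in A_2$ annihilate $\Psi_2$. If $a\neq b$ and $a+b\neq2k+1$, multiply $\zeta$ by $e_{2k+1-a}e_{2k+1-b}$ and by $k-2$ of the $f_j$ which involve neither $e_a$ nor $e_b$. By (\ref{eq:support}), the coefficient of $e_ae_b$ in $\zeta$ vanishes. So $\zeta=\sum t_if_i$. Let $b_i=\ip{\prod_{j\neq i}f_j,\Psi_2}\neq0$. Multiplying $\zeta$ by $\prod_{l\neq i,j}f_l$ gives $t_i/b_i+t_j/b_j=0$ for $i\neq j$. There are at least three indices, so $\zeta=0$.

Now let $n>2$. The elements of $A_2$ which annihilate $\Psi_n$ form an $\SL_2$-submodule. If it is not zero, it contains an element $\zeta\neq0$ of some weight $m\leq L$ with $\widehat X^*\zeta=0$. Write $\zeta$ as a symmetric or antisymmetric tensor $\sum_{a=0}^m\zeta_a\,e_a\otimes e_{m-a}$. Then
\[
(L-a)\zeta_{a+1}+(L-m+a+1)\zeta_a=0\qquad(0\leq a<m),
\]
so no $\zeta_a$ vanishes. In particular $\zeta$ contains a monomial $e_ae_b$ with $|a-b|\leq1$. Since $L_2\geq r$, both $a$ and $b$ lie in an interval $[rn_1,rn_1+L_2]$ with $0\leq n_1\leq n-2$. By the case $n=2$, the element $\zeta[rn_1]$ does not annihilate $\Psi_2$. Lemma~\ref{lem:product} with $n_2=2$ now shows that $\zeta$ does not annihilate $\Psi_n$, a contradiction.
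\end{proof}

For fermions we need one more lemma. It uses the following classical result, which goes back to Dynkin; see~\cite[Theorem 11.6]{Kat}.

\begin{prop}
\label{prop:dynkin}
Let $\mathfrak{sl}_2$ act irreducibly on $U$, with $\dim U\neq7$. Let $\mathfrak g$ be a semisimple Lie algebra with $\mathfrak{sl}_2\subsetneq\mathfrak g\subseteq\mathfrak{sl}(U)$. Then $\mathfrak g$ is either $\mathfrak{sl}(U)$ or the orthogonal or symplectic Lie algebra of the $\mathfrak{sl}_2$-invariant bilinear form on $U$.
\end{prop}

For $s\geq1$, let $w_s$ be the image of $w$ under the derivation of $A$ which extends $(D^*)^s$.

\begin{lemma}
\label{lem:onebody}
Let $\ep=1$ and $2\leq s\leq L_3$. Then $w_s$ does not annihilate $\Psi_3$.
\end{lemma}
\begin{proof}
Here $n=3$ and $L=3k+3$. Let $M\subset\mathfrak{sl}(U)$ be the span of the operators $(\mathrm{ad}\,X)^j(D^s)$ for $j\geq0$. It is an irreducible $\SL_2$-module of dimension $2s+1$.

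Suppose that $w_s$ annihilates $\Psi$. This says that $w$ annihilates $\widehat O\Psi$ for $O=D^s$. Since $\widehat X^*w=0$, the operator $\widehat X$ preserves the space of states annihilated by $w$. Since also $\widehat X\Psi=0$, it follows that $w$ annihilates $\widehat O\Psi$ for every $O\in M$. These vectors form an $\SL_2$-module, which in particular is stable under translations. By (\ref{eq:wheel}) and Lemma~\ref{lem:wheel}, they all lie in $\C\Psi$. As $M$ has no trivial quotient, they are all zero.

So the Lie algebra $\mathfrak g=\{O\in\mathfrak{sl}(U):\widehat O\Psi=0\}$ is strictly larger than $\mathfrak{sl}_2$. It is semisimple, since it acts irreducibly on $U$ by traceless operators. Now $\dim U\geq10$, and $Z^3$ is skew for the invariant form because $Z$ is. By Proposition~\ref{prop:dynkin} we have $Z^3\in\mathfrak g$. Hence $\sum_i(2\lambda_i-L)^3=0$ whenever $\ip{e_\lambda,\Psi}\neq0$.

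By Lemma~\ref{lem:product}, this applies to the product of each monomial (\ref{eq:support}) with $e_{2k+4}\cdots e_{3k+3}$. So $u^3+v^3$ is independent of $i\in[0,k]$, where $u=2i-L$ and $v=2(2k+1-i)-L$. But
\[
4(u^3+v^3)=(u+v)\bigl((u+v)^2+3(u-v)^2\bigr),
\]
in which $u+v=-2k-4$ is a non-zero constant and $(u-v)^2$ is not constant. This is a contradiction.
\end{proof}

\section{A converse}
\label{sec:converse}

Throughout this section we work on the sphere, and we assume that
\[
n\geq3\quad(\ep=0),\qquad n\geq6\quad(\ep=1).
\]
Let $C\in\End(\h_2)$ be the restriction of $D\otimes X+X\otimes D+\frac12Z\otimes Z$. Then $\widehat C$ is a combination of the identity and the Casimir operator of $\h_N$, which is the squared total angular momentum. In particular $\widehat C$ is a scalar on $\sing$.

The space $\h_2$ is a sum of $\ell+1$ inequivalent irreducible modules, where $\ell=\lfloor(L-\ep)/2\rfloor\geq2$. The eigenvalues of $C$ on them are distinct. So every invariant $V\in\End(\h_2)$ is, in a unique way, a polynomial in $C$ of degree at most $\ell$. The eigenvalues of $V$ are Haldane's pseudopotentials~\cite{Hal}.

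\begin{theorem}
\label{thm:invariant}
Let $V\in\End(\h_2)$ be $\SL_2$-invariant. If $\Psi$ is an eigenvector of $\widehat V$, then $V$ is a linear combination of $1$ and $C$.
\end{theorem}
\begin{proof}
Suppose instead that $V$ is a monic polynomial in $C$ of degree $s$, with $2\leq s\leq\ell$. Since $X^*\overline{e_b}=\overline{D^*e_b}$, we have
\begin{equation}
\label{eq:top}
V^*(e_a\overline{e_b})=\bigl((D^*)^se_a\bigr)\,\overline{(D^*)^se_b}+\sum_{j<s}v_{a,b,j}\,e_{a+j}\overline{e_{b+j}}
\end{equation}
for some constants $v_{a,b,j}$.

For a factor $e_a$ of $w$, let $w^{(a)}$ be $w$ with that factor removed. Let
\[
Y=\sum\pm\,w^{(a)}\,V^*(e_a\overline{e_b})\,\overline{w^{(b)}}
\]
be the sum of the $(k+1)^2$ terms of $\widehat V^*(w\overline w)$ in which $V^*$ acts on one factor of $w$ and one factor of $\overline w$. For a monomial $\delta$, each term of $\widehat V^*(w\overline w\delta)$ other than those of $Y\delta$ is divisible by $w$ or by $\overline w$. These annihilate $\Psi$, and $\widehat V\Psi\in\C\Psi$. Therefore
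\[
0=\ip{w\overline w\delta,\widehat V\Psi}=\ip{Y\delta,\Psi}.
\]
So $Y$ annihilates $\Psi$.

We first bound $s$. Let $h=1+\ep$. Put $\alpha=1$ if $\ep=0$, and $\alpha=e_{k+1}\cdots e_{2k}$ if $\ep=1$. Then $\ip{w^{(0)}\alpha,\Psi_h}\neq0$; for $\ep=1$ this is the case $i=0$ of (\ref{eq:support}). If $\ep=0$, all the terms of $Y$ are equal and have $a=b=0$. If $\ep=1$, then $w^{(a)}\alpha$ has weight less than $d_h$ for $a>0$. In either case Lemma~\ref{lem:product}, with $n_1=n_3=h$, gives
\[
0=\ip{Y\alpha\beta\overline\alpha,\Psi}=c\,\bigl\langle\bigl(V^*(e_0\overline{e_0})\,\beta\bigr)[rh],\Psi_{n-2h}\bigr\rangle
\]
for all $\beta\in A_{k(n-2h)-2}$, with a constant $c\neq0$. By Lemma~\ref{lem:pairs}, the element $V^*(e_0\overline{e_0})$ contains no monomial $e_j\overline{e_j}$ with $rh\leq j\leq\ell$. By (\ref{eq:top}) it does contain $e_s\overline{e_s}$. Hence $s<rh$. If $\ep=0$, then $rh=2$, and we have a contradiction.

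It remains to treat $\ep=1$ and $2\leq s\leq2k+3$. As $k+s\leq L_3$, the element $w_s$ is the same whether it is computed with $L$ or with $L_3$. By Lemma~\ref{lem:onebody} there is a monomial $\gamma$ with $\ip{w_s\gamma,\Psi_3}\neq0$, and then $w_s\gamma$ has weight $d_3$. By (\ref{eq:top}), $Y$ is $w_s\overline{w_s}$ plus a combination of products $\mu\overline{\mu'}$, where $\mu,\mu'\in A_{k+1}$ are monomials of smaller weight than $w_s$. Choose $\beta$ with $\ip{\beta[3r],\Psi_{n-6}}\neq0$. Lemma~\ref{lem:product}, with $n_1=n_3=3$, gives
\[
\ip{Y\gamma\beta\overline\gamma,\Psi}=\pm\ip{w_s\gamma,\Psi_3}^2\,\ip{\beta[3r],\Psi_{n-6}}\neq0.
\]
This contradiction completes the proof.
\end{proof}

\begin{theorem}[Two bodies do not suffice]
\label{thm:two}
If $\Psi$ is a ground state of a self-adjoint two-body operator $H$, then every singlet is a ground state of $H$. Moreover $\dim\sing\geq2$. Thus $\Psi$ has no two-body parent Hamiltonian.
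\end{theorem}
\begin{proof}
Subtracting a constant, we may assume that $H\geq0$ and $H\Psi=0$. The average of $H$ over $\SU(2)$ is $\widehat V$ for an invariant $V$, and $\widehat V\Psi=0$. By Theorem~\ref{thm:invariant}, $\widehat V$ is a scalar on $\sing$, so it vanishes there. The operators $H$ and $\widehat V$ have the same expectation in any singlet. Since $H\geq0$, it follows that $H$ vanishes on $\sing$.

If $\sing$ were a line, then $\Psi$ would be an eigenvector of $\widehat V$ for every invariant $V$. Taking $V=C^2$ would contradict Theorem~\ref{thm:invariant}.
\end{proof}

The two results can also be put in terms of reduced density matrices.

\begin{cor}
The only density matrix on $\h_N$ with the same three-particle reduced density matrix as $\Psi$ is the projection onto $\Psi$. There is a density matrix with range all of $\sing$ which has the same two-particle reduced density matrix as $\Psi$.
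\end{cor}
\begin{proof}
A density matrix as in the first statement has zero energy for the operator of Theorem~\ref{thm:three}, so it is supported on $\C\Psi$.

For the second statement, let $\mathcal K$ be the convex set of two-particle reductions of density matrices supported on $\sing$. Its elements are invariant operators on $\h_2$. Suppose that the reduction of $\Psi$ is not in the relative interior of $\mathcal K$. Then there is an invariant self-adjoint $V$ such that the expectation of $\widehat V$ is not constant on the unit vectors of $\sing$ and is least at the normalization of $\Psi$. Since $\widehat V$ preserves $\sing$, this makes $\Psi$ an eigenvector of $\widehat V$, contrary to Theorem~\ref{thm:invariant}. So the reduction of $\Psi$ lies in the relative interior of $\mathcal K$. That interior is the image of the set of density matrices with range $\sing$.
\end{proof}

\begin{remark}
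Theorem~\ref{thm:three} holds for the inner products of the disk and the cylinder as well as for the sphere. The proof of Theorem~\ref{thm:two} uses averaging over $\SU(2)$, and we have not proved it in those geometries.
\end{remark}

\section{Examples}
\label{sec:examples}

\subsection{Two clusters}
Let $n=2$. Then $\sing$ is a line, so the Casimir operator is a two-body parent Hamiltonian. Hence the bound $n\geq3$ for bosons in Section~\ref{sec:converse} is sharp. For fermions our argument leaves the cases $n=3,4,5$ undecided.

For bosons with $n=2$, pairing $K_0\Psi=0$ with $e_0^{k-j+1}e_1^{2j}e_2^{k-j}$ gives
\[
(k-j+1)\,c_j+2(2j-1)\,c_{j-1}=0\qquad(1\leq j\leq k),
\]
in agreement with (\ref{eq:cj}).

\subsection{The Pfaffian and anti-Pfaffian states}
Let $k=2$ and $\ep=1$. Then $\Psi$ is a multiple of $\Delta^2\,\mathrm{Pf}(1/x_{ij})$, and $L=2N-3$. Theorem~\ref{thm:two} applies to every even $N\geq12$. So the three-body interaction of Greiter, Wen and Wilczek~\cite{GWW} has the least possible number of bodies.

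Particle-hole conjugation exchanges creation and annihilation operators, so it takes $p$-body operators to $p$-body operators. Theorems~\ref{thm:three} and~\ref{thm:two} therefore hold also for the anti-Pfaffian state, and for the conjugates of the other fermionic Read--Rezayi states, when $n\geq6$.

\subsection{The Fibonacci state}
Let $k=3$ and $\ep=1$, which is filling factor $3/5$. The Hamiltonian of~\cite{RR} involves four particles. By Theorem~\ref{thm:three} it can be replaced by one involving three, and by Theorem~\ref{thm:two} no further reduction is possible on the sphere for $N\geq18$.

\end{document}
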